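\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\defect}{def}

\begin{document}

\title[Sharp Tjurina bounds for syzygies and Torelli properties]
{Sharp Tjurina bounds for Jacobian syzygies and for the Torelli property of projective hypersurfaces}
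\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq 2$ and $N\geq 3$ we determine the smallest Tjurina number of a degree $N$ hypersurface in $\PP^n$ with isolated singularities which is neither Torelli, in the sense of Dolgachev--Kapranov, nor of Sebastiani--Thom type. For plane curves it is $N-2$, and it is reached by curves built from Legendre polynomials. It is $4\binom N3$ for surfaces, and it has order $N^n$ for every $n\geq 3$. Using the recent proof of the Eisenbud--Green--Harris conjecture, we also find the smallest Tjurina number which allows a non-Koszul Jacobian syzygy of a given degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_0,\dots,x_n]$ with $n\geq 2$, and let $V:f=0$ be a reduced hypersurface of degree $N\geq 3$ in $X=\PP^n$. The partial derivatives $f_0,\dots,f_n$ of $f$ generate the Jacobian ideal $J_f$, which defines the singular subscheme $Y\subset X$. Unless the contrary is stated, $V$ has at most isolated singularities. The length of $Y$ is then the global Tjurina number $\tau(V)$. For a finite subscheme $Z$ of a projective space we write $\defect_kZ=\dim H^1(\I_Z(k))$.

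We denote by $AR(f)$ the graded module of relations $\sum a_jf_j=0$, where the degree of a relation is the degree of the $a_j$. Its quotient by the Koszul relations is denoted by $ER(f)$. Dimca \cite[Theorem 1.1]{D17} proved that
\begin{equation}\label{old1}
ER(f)_m\ne 0 \quad\Longrightarrow\quad \tau(V)\geq n(N-2)-m+1.
\end{equation}
For $m\leq N-2$, du Plessis and Wall \cite[Theorem 5.3]{dPW} have the stronger bound $\tau(V)\geq (N-1-m)(N-1)^{n-1}$. The best bound in every degree is the following.

\begin{thm}\label{thmA}
Let $0\leq m\leq n(N-2)$ and write $n(N-2)-m=q(N-2)+r$ with $0\leq r<N-2$. If $ER(f)_m\neq 0$, then
$$\tau(V)\geq (r+1)(N-1)^q.$$
Equality holds if and only if $Y$ is a complete intersection of type $(N-1,\dots,N-1,r+1,1,\dots,1)$, where $N-1$ occurs $q$ times. For all $n$, $N$ and $m$ there is a hypersurface with $ER(f)_m\ne0$ for which equality holds.
\end{thm}

The cases $q=0$ and $q=n-1$ are the two bounds above. For nodal threefolds and $(q,r)=(2,0)$ one recovers a theorem of Cheltsov \cite{Ch}. The inequality is of the Cayley--Bacharach type predicted in \cite{EGH}. We deduce it by a short argument from the Eisenbud--Green--Harris conjecture, proved in the recent preprint \cite{OAI}. No other result of this paper depends on \cite{OAI}.

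Our main result concerns the sheaf $T\langle V\rangle$ of logarithmic vector fields, which is given by the exact sequence
\begin{equation}\label{es}
0\to T\langle V\rangle(-1)\to \OO_X^{n+1}\xrightarrow{\ \nabla f\ } \I_Y(N-1)\to 0 .
\end{equation}

\begin{definition}
The hypersurface $V$ is \emph{DK-Torelli} if it is the only reduced hypersurface $V'\subset X$ with $T\langle V'\rangle\simeq T\langle V\rangle$. It is of \emph{Sebastiani--Thom type} if in suitable coordinates $f=f'(x_0,\dots,x_k)+f''(x_{k+1},\dots,x_n)$ with $f'\neq0$ and $f''\neq 0$.
\end{definition}

The Torelli question goes back to Dolgachev and Kapranov \cite{DK}. Ueda and Yoshinaga \cite{UY} showed that a smooth hypersurface is either DK-Torelli or of Sebastiani--Thom type, and Dimca and Sernesi \cite{DS} treated curves with few nodes and cusps. For $N\geq4$, Dimca established the same alternative, first in \cite[Theorem 1.5]{D17} and then in \cite[Theorem 3.6]{D19}, under the respective conditions
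\begin{equation}\label{old2}
\tau(V)\leq \frac{(n-1)(N-4)}{2}+1,\qquad \tau(V)<\binom{\lfloor N/2\rfloor+n-2}{n-1}.
\end{equation}
Faenzi and Marchesi \cite[\S 1.2]{FM} extended his method to non-isolated singularities.

To state the optimal condition, define integers $h_j$ and $c$ by
$$\sum_jh_jt^j=(1+t+\dots+t^{N-2})^n,\qquad c=\left\lceil\frac{(n-1)(N-2)}{2}\right\rceil,$$
and set
$$\tau_{n,N}=\begin{cases}N-2&\text{if } n=2,\\ h_{c-1}+\sum_{j=c+1}^{c+N-2}h_j&\text{if } n\geq 3.\end{cases}$$

\begin{thm}\label{thmB}
Let $n\geq 2$ and $N\geq 3$.
\begin{enumerate}
\item If $\tau(V)<\tau_{n,N}$, then $V$ is DK-Torelli if and only if it is not of Sebastiani--Thom type.
\item There is an irreducible hypersurface $V\subset\PP^n$ of degree $N$, with one singular point and with $\tau(V)=\tau_{n,N}$, which is not DK-Torelli, not of Sebastiani--Thom type and not a cone.
\end{enumerate}
\end{thm}

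For curves, the range $\tau(V)\leq (N-2)/2$ given by \eqref{old2} becomes $\tau(V)\leq N-3$. For $n\geq 3$ one has $\tau_{n,N}\geq (N-1)^n/(n+1)$, whereas the bounds in \eqref{old2} have order $N$ and $N^{n-1}$. For surfaces $\tau_{3,N}=4\binom N3$. For sextic surfaces, for instance, the conditions $\tau(V)\leq3$ and $\tau(V)\leq 5$ are replaced by $\tau(V)\leq 79$.

The proof does not use the restriction to hypersurfaces of degree $N-1$ on which \cite{UY,DS,D17,FM} rely. In Section \ref{s3} we recover $J_f$ from the vanishing of one $\Ext$ group. For $n\geq3$ this leaves a single family of exceptions besides the Sebastiani--Thom one, and in Section \ref{s4} we compute the smallest Tjurina number in that family. In the plane the sheaf itself can fail to determine $J_f$. Section \ref{s5} shows that this first happens at $\tau(V)=N-2$. We do not classify the non-Torelli curves beyond this value, but we give a bound quadratic in $N$ for irreducible curves with bounded singularities.

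Throughout the proofs we write $e=N-1\geq 2$.

\section{The sharp bound on the degree of a syzygy}\label{s2}

We need two results. The first is \cite[Theorem 1]{D13}, which says that
\begin{equation}\label{dual}
\dim ER(f)_m=\defect_{n(N-2)-1-m}Y\quad\text{for } 0\leq m\leq n(N-2).
\end{equation}
The second is the equal degree case of \cite[Corollary 1.2]{OAI}.

\begin{thm}\label{EGH}
A homogeneous ideal of $\C[x_1,\dots,x_n]$ which contains a regular sequence of $n$ forms of degree $e\geq2$ has the same Hilbert function as a monomial ideal containing $x_1^e,\dots,x_n^e$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $s=n(N-2)-m$. Choose coordinates such that $x_0=0$ misses $Y$. Let $I$ be the saturated ideal of $Y$ and let $A=S/(I,x_0)$. Since $x_0$ is a nonzero divisor on $S/I$, we have
$$\dim A=\tau(V),\qquad \defect_{s-1}Y=\sum_{j\geq s}\dim A_j.$$
By \eqref{dual}, the condition $ER(f)_m\ne0$ is equivalent to $A_s\neq 0$.

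The $f_j$ have no common zero on $x_0=0$, so Theorem \ref{EGH} applies to the ideal defining $A$. Let $J$ be the monomial ideal it provides. As $A_s\ne0$, there is a monomial $x^\alpha\notin J$ of degree $s$, and $0\leq \alpha_i\leq e-1$ for all $i$. No divisor of $x^\alpha$ lies in $J$, hence
$$\tau(V)\geq\prod_{i=1}^n(\alpha_i+1).$$
If $0<\alpha_i\leq\alpha_j<e-1$ for some $i\neq j$, then replacing $(\alpha_i,\alpha_j)$ by $(\alpha_i-1,\alpha_j+1)$ strictly decreases the product. So the product is at least $(r+1)e^q$, with equality only for the permutations of $(e-1,\dots,e-1,r,0,\dots,0)$.

Suppose that $\tau(V)=(r+1)e^q$. Then $\alpha$ is such a permutation, and the monomials outside $J$ are exactly the divisors of $x^\alpha$. This gives the Hilbert function of $Y$. If $r=0$, it shows that $Y$ lies in a linear space $Z$ of dimension $q$. If $r>0$, it shows that $Y$ lies on a hypersurface $Z$ of degree $r+1$ in a linear space of dimension $q+1$. In both cases, $q$ general linear combinations of the $f_j$ cut on $Z$ a finite scheme of length $(r+1)e^q$. This scheme contains $Y$, hence equals $Y$. The converse is B\'ezout's theorem. The last claim of the theorem follows from the next example.
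\end{proof}

\begin{ex}
Let $(b_1,\dots,b_n)=(e,\dots,e,r+1,1,\dots,1)$, with $q$ entries equal to $e$, and let
$$f=\sum_{i=1}^n\left(x_0^{e-b_i}x_i^{b_i+1}+\lambda_ix_i^N\right)$$
with general $\lambda_i\in\C$. By Bertini's theorem, $V$ is smooth away from $(1:0:\dots:0)$. At this point the Tjurina ideal is $(x_1^{b_1},\dots,x_n^{b_n})$. Therefore $\tau(V)=(r+1)e^q$, and $A$ is nonzero in degree $\sum(b_i-1)=s$. Thus $ER(f)_m\neq0$.
\end{ex}

\section{Recovering the Jacobian ideal from $T\langle V\rangle$}\label{s3}

In the next result the singularities of $V$ need not be isolated. We denote by $\Pi\subset X$ a general plane, with $\Pi=X$ when $n=2$. The scheme $Y\cap\Pi$ is finite because $V$ is reduced.

\begin{prop}\label{jac}
Let $V:f=0$ be a reduced hypersurface of degree $N\geq3$ with $\defect_{N-4}(Y\cap\Pi)=0$. For a reduced hypersurface $V':g=0$, one has $T\langle V'\rangle\simeq T\langle V\rangle$ if and only if $J_g=J_f$.
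\end{prop}

\begin{proof}
If $J_g=J_f$, then $\nabla f$ and $\nabla g$ differ by an automorphism of $\C^{n+1}$, so their kernels are isomorphic.

For the converse we first show that
\begin{equation}\label{ext}
\Ext^1(\I_Y(N-1),\OO_X)=H^{n-1}(\I_Y(N-n-2))^*=0,
\end{equation}
where the first equality is Serre duality. Take a general flag of linear spaces $\Pi=\Pi_2\subset\dots\subset\Pi_n=X$, and let $\I_j$ be the ideal sheaf of $Y\cap \Pi_j$ in $\Pi_j$. We claim that $H^{j-1}(\I_j(k))=0$ for $k\geq N-j-2$. For $j=2$ this is the hypothesis, since the defect does not increase with $k$. For $j>2$ we use the exact sequence
$$0\to\I_j(k)\to\I_j(k+1)\to\I_{j-1}(k+1)\to0.$$
By induction, $H^{j-1}(\I_j(k))$ injects into $H^{j-1}(\I_j(k+1))$ for all $k\geq N-j-2$. Serre vanishing now gives the claim, and $j=n$ gives \eqref{ext}.

Assume that $T\langle V'\rangle\simeq T\langle V\rangle$. First Chern classes show that $\deg g=N$. The sheaf $E=T\langle V\rangle(-1)$ has two embeddings $i,i':E\to\OO_X^{n+1}$, with cokernels $\I_Y(N-1)$ and $\I_{Y'}(N-1)$, where $Y'$ is the singular scheme of $V'$. By \eqref{ext} every morphism $E\to\OO_X$ extends along $i$. Hence $i'=A\circ i$ for a constant matrix $A$.

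Since $Y$ and $Y'$ have codimension at least two, we have
$$\Hom(\I_{Y'}(N-1),\OO_X)=0,\qquad \Hom(\I_Y,\OO_X)=\C.$$
By the first equality, no nonzero linear form on $\C^{n+1}$ vanishes on the image of $i'$. So $A$ is invertible, and it induces an isomorphism $\I_Y(N-1)\to\I_{Y'}(N-1)$. By the second equality this isomorphism is a scalar $\lambda\neq0$. Thus $\nabla g\circ A=\lambda\nabla f$, and $J_g=J_f$.
\end{proof}

\begin{rk}
The hypothesis holds whenever $Y\cap\Pi$ has length at most $N-3$, because a scheme of length $l$ has no defect in degrees $\geq l-1$. In particular it holds for every normal hypersurface.

It also holds under the assumptions of \cite[\S1.2]{FM}, which require an integer $m$ with $AR(f)_{2m}=0$ and two coprime forms of degree $m$ vanishing on $Y$. Indeed, the Koszul relations force $2m\leq N-2$. Moreover $Y\cap\Pi$ lies in a complete intersection of type $(m,m)$, which has no defect in degrees $\geq 2m-2$.
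\end{rk}

We return to isolated singularities. The forms which are not determined by their Jacobian ideal are known, see \cite{W,BBKT,Fe}. We include a proof of the case that we need.

\begin{lem}\label{same}
There is a form $g\notin\C f$ of degree $N$ with $J_g=J_f$ if and only if $V$ is of Sebastiani--Thom type or, in suitable coordinates,
\begin{equation}\label{monoid}
f=\tfrac1e\,x_0x_1^{e}+G(x_1,\dots,x_n).
\end{equation}
\end{lem}

\begin{proof}
In the two listed cases one can take $g=f'+2f''$ and $g=f+x_1^N$ respectively.

Conversely, let $g$ be given, and assume first that the $f_j$ are linearly independent. Write $\p_v$ for the derivative along $v\in\C^{n+1}$. There is an endomorphism $A$ with $\p_vg=\p_{Av}f$, and it is not a scalar by Euler's formula. The symmetry of the Hessian of $g$ gives
\begin{equation}\label{sym}
\p_{Au}\p_vf=\p_u\p_{Av}f\quad\text{for all } u,v.
\end{equation}
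Every polynomial in $A$ satisfies the same identity.

If $A$ has two distinct eigenvalues, one of these polynomials is a nontrivial projector $\pi$. Then $\p_u\p_vf=0$ for $u\in\im\pi$ and $v\in\ker\pi$, so $V$ is of Sebastiani--Thom type.

Otherwise one of these polynomials is an endomorphism $B\ne0$ with $B^2=0$. By \eqref{sym} we have $\p_w^2f=0$ for $w\in \im B$, so every point of $\PP(\im B)$ has multiplicity at least $N-1\geq2$ on $V$. Hence $B$ has rank one. Choose a basis $v_0,\dots,v_n$ with $Bv_1=v_0$ and $Bv_i=0$ for $i\ne1$. Then \eqref{sym} gives $\p_{v_i}f_0=0$ for $i\neq1$. So $f_0$ is a nonzero multiple of $x_1^e$, which is \eqref{monoid}.

If the $f_j$ are dependent, we may assume that $f\in\C[x_1,\dots,x_n]$, and $f$ defines a smooth hypersurface in $\PP^{n-1}$. No partial derivative of $g$ involves $x_0$, so $g$ does not involve it either. We apply the argument above in $n$ variables. Smoothness excludes the nilpotent case.
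\end{proof}

Proposition \ref{jac} and Lemma \ref{same} give the following.

\begin{cor}\label{class}
Assume that $n\geq3$, or that $n=2$ and $\defect_{N-4}Y=0$. Then $V$ fails to be DK-Torelli if and only if it is of Sebastiani--Thom type or has an equation of the form \eqref{monoid}.
\end{cor}

\section{The optimal Torelli bound for $n\geq3$}\label{s4}

In this section $n\geq3$ and $f$ has the form \eqref{monoid}. Put $R=\C[x_1,\dots,x_n]$, $x=x_1$, $G_i=\p G/\p x_i$, $\gamma=G_1$ and $\bar G=G|_{x=0}$. We use the graded rings
$$\Gamma=R/(G_2,\dots,G_n),\quad M=\Gamma/\gamma\Gamma,\quad \bar M=\Gamma/x\Gamma,\quad Q=\Gamma/(x,\gamma).$$
Thus $M$ and $\bar M$ are the Milnor algebras of $G$ and $\bar G$. We call $G$ \emph{general} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] The hypersurface $G=0$ in $\PP^{n-1}$ is smooth, and every power of $x$ acts with maximal rank on every graded piece of $M$.
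\item[(G2)] The hypersurface $\bar G=0$ in $\PP^{n-2}$ is smooth, and every power of $\gamma$ acts with maximal rank on every graded piece of $\bar M$.
\end{enumerate}

Both conditions are Zariski open. By Stanley's theorem \cite{St}, every power of $y_1+\dots+y_k$ acts with maximal rank on every graded piece of $\C[y_1,\dots,y_k]/(y_1^e,\dots,y_k^e)$. So (G1) holds for $G=\sum y_i^N$, where $y_1,\dots,y_n$ is a basis of $R_1$ with sum $x$, and (G2) holds for $G=x_2^N+\dots+x_n^N+x(x_2+\dots+x_n)^e$. The general $G$ therefore form a dense open set.

\begin{prop}\label{tjur}
Every hypersurface of the form \eqref{monoid} satisfies $\tau(V)\geq\tau_{n,N}$. If $G$ is general, then $p=(1:0:\dots:0)$ is the only singular point of $V$ and $\tau(V)=\tau_{n,N}$.
\end{prop}

\begin{proof}
The Tjurina number at $p$ is upper semicontinuous in $G$, so it is enough to prove the second claim. At a singular point we have $x=0$, hence $\nabla G=0$, so the point is $p$. In the chart $x_0=1$ we obtain $\tau(V)=\dim T$, where
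$$T=\Gamma/(x^e,\ x^{e-1}+\gamma).$$

Let $\sigma=(n-1)(e-1)$, so that $\sigma=2c$ or $\sigma=2c-1$. The algebra $M$ has Hilbert function $h_j$ and socle degree $\sigma+e-1$. The algebra $\bar M$ has socle degree $\sigma$, and we call its Hilbert function $\bar h_j$. Both functions are symmetric and unimodal. So in either algebra, a map of maximal rank from degree $i$ to degree $j\geq i$ is injective if $i+j$ is at most the socle degree, and surjective if $i+j$ is at least the socle degree.

\medskip
\noindent{\bf Step 1.} We split $T$ into two pieces. The first is $T/x^{e-1}T=M/x^{e-1}M$. The map $x^{e-1}:M_j\to M_{j+e-1}$ is injective for $j<c$ and surjective for $j\geq c$, hence
\begin{equation}\label{part1}
\dim T/x^{e-1}T=h_c+\dots+h_{c+e-2}.
\end{equation}
The second piece $x^{e-1}T$ is killed by $x$, and hence by $\gamma$, which equals $-x^{e-1}$ in $T$. So $x^{e-1}T\simeq Q/\mathfrak a$ for an ideal $\mathfrak a$.

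The class of $a'\in\Gamma$ lies in $\mathfrak a$ exactly when $a'x^{e-1}=b(x^{e-1}+\gamma)+ux^e$ for some $b,u\in\Gamma$. Set $a=a'-b-ux$ and take homogeneous components. We find that $\mathfrak a$ is spanned by the classes of the sums $a+b$ such that, for some $j$,
\begin{equation}\label{pair}
a\in\Gamma_{j+1},\qquad b\in\Gamma_j,\qquad ax^{e-1}=b\gamma .
\end{equation}

\noindent{\bf Step 2.} If $\sigma$ is even, put $K=0$. If $\sigma$ is odd, let $K$ be the image in $Q_{c-1}$ of the kernel of $\gamma:\bar M_{c-1}\to\bar M_{c-1+e}$. We claim that
\begin{equation}\label{ideal}
\mathfrak a=K\oplus Q_{\geq c}.
\end{equation}

Let $(a,b)$ satisfy \eqref{pair}. If $j\geq c$, the class of $a+b$ lies in $Q_{\geq c}$. If $2j+2\leq\sigma$, then $x^{e-1}$ is injective on $M_{j+1}$, so $a=\gamma u$ for some $u$. As $\gamma$ is a nonzero divisor in $\Gamma$, we get $b=x^{e-1}u$, and both $a$ and $b$ vanish in $Q$. The only remaining case is $\sigma$ odd and $j=c-1$. Then $a$ has degree $c$, and the class of $b$ lies in $K$ because $b\gamma\in x\Gamma$. This proves the inclusion $\subset$ in \eqref{ideal}.

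Conversely, let $j\geq c$. The map $\gamma^2:\bar M_{j-e}\to\bar M_{j+e}$ is surjective. Hence every class in $Q_j$ has a representative $b\in\Gamma_j$ with $b\gamma=xv$ for some $v\in\Gamma_{j+e-1}$. Since $x^{e-1}:M_j\to M_{j+e-1}$ is surjective, we can write $v=x^{e-1}w+\gamma u$. The pair $(xw,\,b-xu)$ satisfies \eqref{pair}, and its sum has the same class as $b$. Thus $Q_{\geq c}\subset\mathfrak a$.

Finally, let $\sigma$ be odd and let $b\in\Gamma_{c-1}$ satisfy $b\gamma=xv$. The map $x^{e-2}:M_c\to M_{c+e-2}$ is surjective, because $2c+e-2$ is the socle degree of $M$. Write $v=x^{e-2}w+\gamma u$. The pair $(w,\,b-xu)$ satisfies \eqref{pair}, and the class of $w$ lies in $Q_c\subset\mathfrak a$. So the class of $b$ lies in $\mathfrak a$, and \eqref{ideal} is proved.

\medskip
\noindent{\bf Step 3.} We count dimensions. The map $x:M_{j-1}\to M_j$ is injective for $j\leq c$, so $\dim Q_{<c}=h_{c-1}$. By \eqref{part1} and \eqref{ideal},
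$$\dim T=h_{c-1}+h_c+\dots+h_{c+e-2}-\dim K.$$
It remains to check that $h_c-\dim K=h_{c+e-1}$. For $\sigma$ even this is the symmetry of $h_j$.

Let $\sigma$ be odd. The map $\gamma:\bar M_{c-1}\to\bar M_{c-1+e}$ is surjective. Its kernel injects into $Q$, since $\gamma^2:\bar M_{c-1-e}\to\bar M_{c-1+e}$ is injective. Using the symmetry of $\bar h_j$ and the relation $h_j=\bar h_j+\dots+\bar h_{j-e+1}$, we get
$$\dim K=\bar h_{c-1}-\bar h_{c-1+e}=\bar h_c-\bar h_{c-e}=h_c-h_{c-1}.$$
By symmetry $h_{c-1}=h_{c+e-1}$, and the proof is complete.
\end{proof}

\begin{lem}\label{notST}
There is a general $G$ for which the hypersurface \eqref{monoid} is not of Sebastiani--Thom type.
\end{lem}

\begin{proof}
Let $G$ be general, and suppose that $f=f'+f''$ with respect to a decomposition $\C^{n+1}=U'\oplus U''$ into nonzero subspaces. The critical locus of $f$ is the product of those of $f'$ and $f''$. It is the line $L$ corresponding to $p$, so we may assume that $L\subset U'$. Then $f_0=x^e/e$ is constant along $U''$, so $x$ vanishes on $U''$.

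The space $W=\{x=0\}/L$, on which $\bar G$ is defined, inherits a decomposition $W'\oplus W''$ with $W''\neq0$. This decomposition splits $\bar G$, and $\bar M=M'\otimes M''$ accordingly. Choose $v\in U'$ with $x(v)=1$. The restriction of $\p_vf$ to $x=0$ is constant along $W''$, and its class in $\bar M$ is that of $\gamma$. Hence the class of $\gamma$ lies in $M'_e$.

The subspace $M'_e\subset\bar M_e$ is proper. If $W'\ne0$, this holds because $M'_{e-1}\otimes M''_1\neq0$. If $W'=0$, it holds because $e\leq(n-1)(e-1)$.

Next, $\bar G$ is split by only finitely many decompositions, by the following argument of Harrison \cite{H}. The projectors $A,B$ of two such decompositions satisfy \eqref{sym} for $\bar G$, so
$$\p_{ABu}\p_v\p_w\bar G=\p_u\p_{Bv}\p_{Aw}\bar G=\p_{BAu}\p_v\p_w\bar G\quad\text{for all } u,v,w.$$
Since $N\geq3$ and the partial derivatives of $\bar G$ are independent, we get $AB=BA$. A commuting family of projectors is finite.

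Now keep $\bar G$ fixed and vary the coefficient $\gamma|_{x=0}$ of $x$ in $G$. We can make its class avoid the finitely many subspaces $M'_e$ while $G$ stays general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $n\geq3$]
If $\tau(V)<\tau_{n,N}$, then $V$ is not of the form \eqref{monoid} by Proposition \ref{tjur}, and (1) follows from Corollary \ref{class}.

For (2), take $G$ as in Lemma \ref{notST}. Then $V$ has one singular point, so it is irreducible, and $\tau(V)=\tau_{n,N}$. It is not a cone, because this point has multiplicity $N-1$. It is not DK-Torelli by Corollary \ref{class}.
\end{proof}

\begin{ex}
(i) Since $(x^{e-1})^{n+1}=0$ in $M$, we have $\dim M\leq (n+1)\dim M/x^{e-1}M$. This gives the estimate $\tau_{n,N}\geq (N-1)^n/(n+1)$ stated in the Introduction.

(ii) For $n=3$ we have $c=e-1$ and $h_c-h_{c-1}=e$. The sum $h_c+\dots+h_{c+e-1}$ is the middle coefficient of $(1+\dots+t^{e-1})^4$, which is $(2e^3+e)/3$. Hence $\tau_{3,N}=(2e^3-2e)/3=4\binom N3$. For $N=3$ the extremal surface is a cubic with a $D_4$-singularity.
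\end{ex}

\section{The optimal Torelli bound for plane curves}\label{s5}

Now let $n=2$.

\begin{lem}\label{small}
A singular curve which is of Sebastiani--Thom type, or is a cone, or has the form \eqref{monoid}, has a point with Tjurina number at least $N-1$.
\end{lem}

\begin{proof}
In the first two cases we may write $f=f'(x_0,x_1)+\lambda x_2^N$, with the singular point at $(1:0:0)$ if $\lambda\neq0$. For $\lambda=0$ the vertex has Tjurina number $e^2$. For $\lambda\ne0$, and also for \eqref{monoid}, the Tjurina ideal at $(1:0:0)$ is contained in $(x_1,x_2^e)$.
\end{proof}

If $\tau(V)\leq N-3$, then $\defect_{N-4}Y=0$. So Corollary \ref{class} and Lemma \ref{small} prove part (1) of Theorem \ref{thmB} for $n=2$. They also show that every curve with $1\leq \tau(V)\leq N-3$ is DK-Torelli.

For part (2) we use the Legendre polynomial $P(t)$ of degree $e$. Its roots are simple, $P'(\pm1)\neq0$, and
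\begin{equation}\label{leg}
\bigl((t^2-1)P'\bigr)'=e(e+1)P.
\end{equation}
For $\ep=\pm1$ we define a polynomial $k_\ep$ and a curve $C_\ep$ of degree $N$, with coordinates $x,y,z$ on $\PP^2$, by
$$k_\ep(t)=(t-\ep)P(t)-\frac{(t^2-1)P'(t)}{e(e+1)},\qquad C_\ep:\ f^\ep=x^{e}y+y^Nk_\ep(z/y)=0.$$

\begin{prop}\label{legendre}
For every $N\geq3$ the curve $C_\ep$ is irreducible. Its only singular point is $(0:1:\ep)$, and this point is of type $A_{N-2}$. Moreover $T\langle C_{1}\rangle\simeq T\langle C_{-1}\rangle$.
\end{prop}

\begin{proof}
By \eqref{leg} we have $k_\ep'=(t-\ep)P'$, and therefore
$$Nk_\ep-tk_\ep'=(t-\ep)\Bigl(\frac Ne\,(eP-tP')-\frac\ep e\,P'\Bigr).$$
Put $t=z/y$ and $\ell=z-\ep y$. Consider the two forms of degree $e-1$
$$A=y^{e-1}P'(t),\qquad B=\frac Ne\,y^{e-1}\bigl(eP(t)-tP'(t)\bigr),$$
which do not depend on $\ep$. The two identities above show that the partial derivatives of $f^\ep$ are, up to an invertible linear substitution,
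\begin{equation}\label{gens}
\tfrac1e f^\ep_x=x^{e-1}y,\qquad f^\ep_y+\tfrac\ep e f^\ep_z=x^e+\ell B,\qquad f^\ep_z=\ell A.
\end{equation}

These forms have no common zero on the line $y=0$, since there the third one forces $z=0$ and then the second one forces $x=0$. So at a singular point $y\ne0$ and $x=\ell A=\ell B=0$. As $P$ has simple roots, $A$ and $B$ do not both vanish there, hence $\ell=0$. Near $(0:1:\ep)$ the equation is $x^e+k_\ep(t)=0$, and $k_\ep$ vanishes to order exactly two at $\ep$. This is an $A_{N-2}$-singularity.

If $C_\ep$ were reducible, the two branches at this point would have intersection number at least $N-1$ by B\'ezout's theorem. For an $A_{N-2}$-singularity with two branches this number is $(N-1)/2$. So $C_\ep$ is irreducible.

Consider now the map $\Phi_\ep:S^4\to S(1)\oplus S(e-1)$ with matrix
$$\Phi_\ep=\begin{pmatrix}y&x&0&z-\ep y\\0&-B&-A&x^{e-1}\end{pmatrix}.$$
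A triple $(a_1,a_2,a_3)$ is a relation among the forms \eqref{gens} if and only if
$$x^{e-1}(ya_1+xa_2)=\ell\,(-Ba_2-Aa_3).$$
Since $x^{e-1}$ and $\ell$ are coprime, this happens if and only if $(a_1,a_2,a_3,a_4)\in\ker\Phi_\ep$ for some $a_4$, which is then unique. Thus $AR(f^\ep)\simeq\ker\Phi_\ep$ as graded modules. The matrix $\Phi_{-1}$ is obtained from $\Phi_1$ by adding twice the first column to the last one. Hence $AR(f^1)\simeq AR(f^{-1})$, and the associated sheaves are isomorphic.
\end{proof}

The curves $C_1$ and $C_{-1}$ are distinct, since their singular points are distinct. So $C_1$ is not DK-Torelli. As $\tau(C_1)=N-2$, Lemma \ref{small} shows that it is neither of Sebastiani--Thom type nor a cone. This completes the proof of Theorem \ref{thmB}.

\medskip

The whole Tjurina number of $C_\ep$ is concentrated at one point. For irreducible curves with bounded singularities, Corollary \ref{class} applies in a much larger range. We use the following result of Ellia and Peskine \cite[Corollaire 2]{EP}. Let $Z\subset\PP^2$ be a finite scheme of length $l$, and let $\rho$ be the largest integer with $\defect_\rho Z\neq0$. Let $s$ be a positive integer with $s^2\leq l$ and $\rho\geq s-3+l/s$. Then either $Z$ is a complete intersection of type $(s,l/s)$ and $\rho=s-3+l/s$, or some curve of degree $d$ with $0<d<s$ contains a subscheme of $Z$ of length at least $d(\rho+3-d)$. Combining such a result with B\'ezout's theorem is a standard method in the study of equisingular families, see \cite{GLS}.

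\begin{cor}\label{quad}
Let $V$ be an irreducible singular plane curve of degree $N$ whose local Tjurina numbers are all at most $k$. Put $t=\lceil N/(k+1)\rceil-1$. If $\tau(V)<t(N-1-t)$, then $V$ is DK-Torelli.
\end{cor}

\begin{proof}
We have $1\leq t\leq (N-1)/2$, and in particular $k\leq N-2$. By Corollary \ref{class} and Lemma \ref{small}, it is enough to prove that $\defect_{N-4}Y=0$. Suppose the contrary, so that $\rho\geq N-4$ for $Z=Y$.

Let $s\leq t$ be the least positive integer with $\tau(V)\leq s(N-1-s)$. Then $\tau(V)>(s-1)(N-s)\geq s^2-1$, so the result of Ellia and Peskine applies. In its first case $\tau(V)=s(N-1-s)$, hence $s<t$. In both cases we obtain a curve $D$ of degree $d$, with $0<d<t$, such that $Y\cap D$ has length at least $d(N-1-d)$.

Let $p\in Y\cap D$, and let $z_p\leq k$ be the length of $Y\cap D$ at $p$. Let $g$ and $\varphi$ be local equations of $V$ and $D$. The partial derivatives of $g$ do not both lie in $(g,\varphi)$. Otherwise the restriction of $g$ to a parametrized branch of $D$, which is a nonzero series vanishing at the origin, would divide its own derivative. Therefore $(V\cdot D)_p\geq z_p+1\geq\frac{k+1}{k}z_p$, and B\'ezout's theorem gives
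$$dN\geq\frac{k+1}{k}\,d(N-1-d).$$
This means that $(k+1)(d+1)\geq N$, so $d\geq t$, a contradiction.
\end{proof}

\begin{ex}
Let $V$ be a singular curve with $\nu$ nodes, $\kappa$ cusps and no other singularities. The Torelli property is obtained in \cite{D17} for $\nu+2\kappa\leq (N-2)/2$. By Theorem \ref{thmB} and Lemma \ref{small} it holds for $\nu+2\kappa\leq N-3$. If $V$ is irreducible, Corollary \ref{quad} with $k=2$ gives it for $\nu+2\kappa<2N(N-3)/9$.
\end{ex}

\end{document}
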